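# The analytical index as a graph: a short proof of Ivanov's comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov defined the analytical index of a family of Fredholm operators under very weak continuity assumptions and proved that it agrees with the Atiyah–Singer index. We give a short direct proof. In suitable coordinates on the classifying spaces, the index of a Fredholm family is its truncated graph, and the index of a self-adjoint family is its truncated exponential. The comparison is then a homotopy of scalar functions. The proof also removes the hypothesis that the self-adjoint family is *strictly* Fredholm.

## 1. Introduction

Building on ideas of Segal [S3], Ivanov [I1, I2] introduced two topological categories $\mathcal S$ and $\hat{\mathcal S}$ of finite-dimensional subspaces of a Hilbert space. A Fredholm family $B$ over a paracompact space $X$ has an index map $\operatorname{ind}B:X\to|\mathcal S|$. A self-adjoint Fredholm family $A$ has an index map $\widehat{\operatorname{ind}}\,A:X\to|\hat{\mathcal S}|$. We recall the definitions in Section 2.

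Atiyah and Singer [AS1] define the index of $A$ to be the index of the family
$$(\alpha A)_{x,s}=\cos\pi s+iA_x\sin\pi s,\qquad (x,s)\in X\times[0,1],$$
relative to $s=0,1$. This gives a map $\operatorname{ind}(\alpha A):X\to\Omega|\mathcal S|$.

### Known results

The main comparison theorem, [I2, Theorem 8.5], states that
$$\operatorname{ind}(\alpha A)\simeq c\circ\widehat{\operatorname{ind}}\,A,$$
where $c:|\hat{\mathcal S}|\to\Omega|\mathcal S|$ is the canonical equivalence. It assumes that $A$ is *strictly* Fredholm, meaning that the projections $1_{[\varepsilon,\infty)}(A_x)$ are norm continuous in suitable local trivializations.

Ivanov's proof has three stages.

1. Replace $A$ by a finite-polarized family [I2, Theorem 8.4].
2. Construct a global adapted trivialization, by induction over skeleta and the contractibility of the unitary group in two topologies [I2, Theorems 4.5 and 4.6].
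3. Invoke the norm-continuous case [I1, Theorem 16.6], which is proved near the end of that hundred-page paper.

Prokhorova [P1] gave another proof of the trivialization theorem. She also compared Ivanov's index with the class of a norm-continuous representative for certain graph-continuous families. I know of no earlier proof of Theorem 8.5 that avoids stages 2 and 3.

For families that are not self-adjoint, [I2, Theorems 7.1 and 7.2] identify $\operatorname{ind}$ with the index of Atiyah–Singer [AS2] over compact spaces and with that of Segal [S2] over paracompact spaces.

### What is new

**Theorem A.** *Let $A$ be a self-adjoint Fredholm family, bounded or unbounded, in a Hilbert bundle over a paracompact space $X$. Then $\alpha A$ is a Fredholm family, and*
$$\operatorname{ind}(\alpha A)\ \simeq\ \beta\circ\widehat{\operatorname{ind}}\,A\ \simeq\ c\circ\widehat{\operatorname{ind}}\,A$$
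*as maps $X\to\Omega|\mathcal S|$. Here $\beta$ is given by the explicit formula (3) below.*

**Theorem B.** *Let $E,D$ be Fredholm families over a paracompact space $X$, with each $E_x$ bounded. Let $\theta,\phi$ be continuous bundle maps with $D\theta=\phi E$. Suppose they induce isomorphisms $\ker E_x\to\ker D_x$ and $\operatorname{coker}E_x\to\operatorname{coker}D_x$ for all $x$. Then $\operatorname{ind}E\simeq\operatorname{ind}D$.*

Theorem A contains [I2, Theorems 8.2 and 8.5] and does not assume strictness. Its proof uses neither adapted trivializations nor the norm-continuous case. Theorem B gives [I2, Theorems 7.1 and 7.2]. We also reprove that the indices are independent of all choices. We do not treat the applications to spectral sections in [I2].

From [I1, I2] the proofs take only the definitions of the maps being compared. In particular, they never use that any of these maps is a homotopy equivalence.

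### Sources of ideas

The description of $|\hat{\mathcal S}|$ by unitaries is due to Harris [H] and Ivanov [I1, Theorem 9.8]. Spectral truncation and the exponential come from [AS1], and variable cutoffs appear in [I2, §8]. Representing operators by their graphs in a restricted Grassmannian is standard; see, for example, [P1]. Lemma 3 uses a device of Dixmier and Douady [DD]. Section 5 adapts Atiyah's construction of the index bundle [A].

## 2. Definitions

Let $H$ be a separable infinite-dimensional complex Hilbert space, and let $I=[0,1]$. Operators are closed and densely defined. Paracompact spaces are Hausdorff.

A Hilbert bundle with fibre $H$ over a paracompact space is trivial [DD]. In [I2], the index maps into $|\mathcal S|$ and $|\hat{\mathcal S}|$ are defined by choosing an arbitrary trivialization. We fix one, so all operators act in $H$. Lemma 3 will show that the choice does not matter.

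A *subbundle* is a family of finite-dimensional subspaces that locally has continuous orthonormal frames.

**Fredholm families.** Let $B=(B_y)_{y\in Y}$ be a family of Fredholm operators. For a *level* $\varepsilon>0$, put
$$L_1=\operatorname{im}1_{[0,\varepsilon]}(|B|),\qquad L_2=\operatorname{im}1_{[0,\varepsilon]}(|B^*|).$$
A *chart* is a pair $(U,\varepsilon)$, with $U\subset Y$ open, such that over $U$:

- $\varepsilon$ is outside the spectrum of $|B_y|$;
- $L_1$ and $L_2$ are subbundles;
- $B:L_1\to L_2$ is continuous.

The family is a *Fredholm family* if charts cover $Y$. No continuity is required on $L_1^\perp$. For a self-adjoint family we write $L=L_1=L_2$.

A norm-continuous family of Fredholm operators is a Fredholm family. Indeed, any level outside the spectrum of $|B_y|$ and below its essential spectrum gives a chart near $y$.

**The categories.** All direct sums below are orthogonal.

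- An object of $\hat{\mathcal S}$ is a finite-dimensional subspace $V\subset H$. An arrow $V\to V'$ is a decomposition $V'=F_-\oplus V\oplus F_+$.
- An object of $\mathcal S$ is a pair $(V_1,V_2)$ of such subspaces. An arrow to $(V_1\oplus F_1,V_2\oplus F_2)$ is a unitary $\gamma:F_1\to F_2$.

Arrows compose by direct sum, and the topologies are the usual ones. The base point $*\in|\mathcal S|$ is the vertex $(0,0)$.

The realization $|\mathcal C|$ is a quotient of $\coprod_n N_n\mathcal C\times\Delta^n$, where $N_n\mathcal C$ is the space of chains of $n$ arrows. Continuity on $|\mathcal C|$, or on $|\mathcal C|\times I$, can therefore be checked on these pieces.

**The index maps.** Cover $X$ by charts $(U_k,\varepsilon_k)$. Segal's category $X_U$ has objects $(x,\sigma)$, where $\sigma$ is a finite nonempty set of indices and $x\in\bigcap_{k\in\sigma}U_k$. It has one arrow $(x,\sigma)\to(x,\sigma')$ when $\sigma'\subset\sigma$. A partition of unity gives a section of $|X_U|\to X$ [S1].

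The index functor $X_U\to\mathcal S$ sends $(x,\sigma)$ to $(L_1,L_2)$ at the level $\min_{k\in\sigma}\varepsilon_k$. It sends an arrow to the spectral subspaces between the two levels, with $\gamma$ induced by the polar decomposition $B=w|B|$. For a self-adjoint family, the functor $X_U\to\hat{\mathcal S}$ uses $L$ and the negative and positive spectral subspaces between the two levels.

The index map is the section followed by the realization of the index functor.

## 3. Formulas for the index

### Coordinates on the classifying spaces

Represent a point $z$ of either realization by a chain $z_0\to\dots\to z_n$ with barycentric weights $t_0,\dots,t_n$. Give the $j$-th arrow the *height*
$$\ell_j=t_0+\dots+t_{j-1}.$$
The simplicial identifications allow us to delete identity arrows, compose adjacent arrows of equal height, delete a first arrow of height $0$, and delete a last arrow of height $1$. Thus each point has a *reduced* representative, with no identity arrows and $0<\ell_1<\dots<\ell_n<1$.

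For $z\in|\hat{\mathcal S}|$, let $h(z)$ be the unitary equal to
$$-1\ \text{ on } z_0,\qquad -e^{\pm\pi i\ell_j}\ \text{ on } F^j_\pm,\qquad 1\ \text{ on } z_n^\perp.$$
It belongs to the set $\mathrm U^{\rm fin}$ of unitaries $u$ such that $u-1$ has finite rank.

For $z\in|\mathcal S|$, with $z_0=(V_1,V_2)$ and $z_n=(V_1',V_2')$, define a subspace of $H\oplus H$ by
$$g(z)=\bigl(V_1\oplus (V_2')^\perp\bigr)\oplus\bigoplus_j\bigl\{((1-\ell_j)\xi,\ \ell_j\gamma_j\xi):\xi\in F_1^j\bigr\}.\tag{1}$$
Both formulas respect the identifications. The map $h$ is norm continuous, and $g(*)=0\oplus H$.

For finite-dimensional $L_1,L_2\subset H$ and a subspace $K\subset L_1\oplus L_2$, write
$$[K;L_2]=K\oplus(0\oplus L_2^\perp).$$
Let $\mathrm{Gr}$ be the set of all subspaces of this form.

Call a family in $\mathrm{Gr}$ *tame* if it is locally $[K;L_2]$ for subbundles $L_1$, $L_2$ and $K\subset L_1\oplus L_2$. Call a family in $\mathrm U^{\rm fin}$ *tame* if, locally, it is continuous on a subbundle $L$ and equals $1$ on $L^\perp$.

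**Lemma 1.** *The maps $h:|\hat{\mathcal S}|\to\mathrm U^{\rm fin}$ and $g:|\mathcal S|\to\mathrm{Gr}$ are bijections. Under these bijections, tame families are continuous maps into the realizations.*

*Proof.* For $h$, a reduced representative is exactly the list of eigenvalues and eigenspaces of the unitary. So $h$ is bijective.

Given $W\in\mathrm{Gr}$, let $V_1'$ be its projection to the first factor, and define $V_2'$ by $W\cap(0\oplus H)=0\oplus(V_2')^\perp$. The orthogonal complement of this intersection in $W$ is the graph of a linear map $\Lambda:V_1'\to V_2'$. By (1), a reduced representative for $W$ is exactly a singular value decomposition of $\Lambda$:
$$V_1=\ker\Lambda,\qquad V_2=\ker\Lambda^*,\qquad \Lambda|_{F_1^j}=\frac{\ell_j}{1-\ell_j}\,\gamma_j.$$
This decomposition exists and is unique, so $g$ is bijective.

For continuity, fix $m=\dim L_1$ and $n=\dim L_2$. Let $Z$ be the compact space of weighted chains of length at most $m$ inside $(\mathbb C^m,\mathbb C^n)$. Let $G$ be the Grassmannian of all subspaces of $\mathbb C^m\oplus\mathbb C^n$. Formula (1) gives a continuous map $Z\to G$, which is onto by the preceding paragraph.

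Let $\mathrm{Emb}$ be the space of pairs of isometric embeddings $e_1:\mathbb C^m\to H$ and $e_2:\mathbb C^n\to H$. Since $Z\to G$ is proper and onto, $\mathrm{Emb}\times Z\to\mathrm{Emb}\times G$ is a closed surjection, hence a quotient map. Pushing chains forward by $(e_1,e_2)$ is a continuous map $\mathrm{Emb}\times Z\to|\mathcal S|$. It descends to the map
$$\mathrm{Emb}\times G\to|\mathcal S|,\qquad (e_1,e_2,K)\mapsto g^{-1}[(e_1\oplus e_2)K;\,e_2\mathbb C^n],$$
which is therefore continuous. A choice of local frames factors any tame family through this map.

The proof for $h$ is the same, with $U(n)$ in place of $G$. ∎

From now on we name points of the realizations by their images under $g$ and $h$. The realizations keep their quotient topologies.

### The truncated graph and the truncated exponential

A *cutoff* for a Fredholm family is a continuous function $r>0$ such that every point $y$ lies in a chart $(U,\varepsilon)$ with $r(y)<\varepsilon$. Cutoffs form a convex set. They exist over paracompact spaces: take $r=\frac12\sum\varphi_k\varepsilon_k$, where $(\varphi_k)$ is a partition of unity subordinate to a cover by charts. For a norm-continuous family of finite-rank perturbations of unitaries, over any space, the constant $1/2$ is a cutoff.

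Let $\chi_r(\lambda)=\max(-1,\min(1,\lambda/r))$. For $B=w|B|$ and for self-adjoint $A$, put
$$\Gamma_r(B)=\bigl\{\bigl((1-\chi_r(|B|))\xi,\ w\chi_r(|B|)\xi\bigr):\xi\in H\bigr\},\qquad u_r(A)=-e^{\pi i\chi_r(A)}.\tag{2}$$

**Lemma 2.** *If $r$ is a cutoff, the families (2) are tame. Over a paracompact space, for every choice of charts, section and cutoff,*
$$\operatorname{ind}B\simeq\Gamma_r(B),\qquad \widehat{\operatorname{ind}}\,A\simeq u_r(A).$$
*The first homotopy stays at $*$ wherever $B$ is unitary.*

*Proof.* Work in a chart with $r<\varepsilon$. In (2), the vectors $\xi\in L_1^\perp$ contribute $0\oplus L_2^\perp$. On $L_1$, the formula defines an injective map $L_1\to L_1\oplus L_2$. This map is continuous because $w\chi_r(|B|)=B\max(r,|B|)^{-1}$. So $\Gamma_r(B)$ is tame. Likewise, $u_r(A)$ is continuous on $L$ and equals $1$ on $L^\perp$.

Consider a point $p\in|X_U|$ over $x$, with weights $t_j$ and levels $\varepsilon_0\le\dots\le\varepsilon_n$. By the definitions of $g$ and $h$, the index functor sends $p$ to the value of (2) with $\chi_r$ replaced by the step function
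$$\chi_p(\lambda)=\operatorname{sgn}(\lambda)\sum_{\varepsilon_j<|\lambda|}t_j.$$
Now use $(1-\tau)\chi_p+\tau\chi_{r(x)}$ in (2), for $\tau\in I$.

The resulting family is tame on each $N_nX_U\times\Delta^n\times I$. To see this, repeat the first paragraph in a chart whose level is at least $\varepsilon_n$ and exceeds $r$. The jumps of $\chi_p$ do not affect continuity, since they lie outside the spectrum. Lemma 1 thus gives a homotopy on $|X_U|$. Compose it with the section $X\to|X_U|$.

If $B_x$ is unitary, all levels and cutoffs at $x$ are less than $1$. All the functions used then equal $1$ at $\lambda=1$, so the subspace is always $0\oplus H$. ∎

Thus the indices are independent of the charts and the section. Applying (2) over $X\times I$ shows that they are invariant under homotopies that are Fredholm families. For $\operatorname{ind}$, this holds relative to any subset over which the operators stay unitary.

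### Moving by isometries

A pair of isometric embeddings $J_1,J_2:H\to H$ acts on $\mathrm{Gr}$ by
$$(J_1,J_2)[K;L_2]=[(J_1\oplus J_2)K;\,J_2L_2].$$
This action fixes $*$. A single isometric embedding $J$ acts on $\mathrm U^{\rm fin}$ by $u\mapsto1+J(u-1)J^*$.

Identify $H$ with $L^2[0,1]$. For $\tau\in I$, let $R_\tau$ and $R'_\tau$ be the isometries that rescale $[0,1]$ affinely onto $[0,1-\tau/2]$ and $[\tau/2,1]$. They are strongly continuous in $\tau$ and start at $1$. The isometries $R=R_1$ and $R'=R'_1$ have orthogonal ranges.

**Lemma 3.** *Acting on a tame family by strongly continuous families of isometries does not change its homotopy class. The homotopy is stationary wherever the family equals $*$.*

*Proof.* Strongly continuous families of isometries carry continuous frames to continuous frames, so they preserve tameness. Any such family $J$ is joined to $1$, through families of the same kind, by the three successive paths
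$$R_\tau J,\qquad \sqrt{1-\tau}\,RJ+\sqrt\tau\,R',\qquad R'_{1-\tau}.\qquad∎$$

In particular, the indices do not depend on the trivialization of the Hilbert bundle.

## 4. Proof of Theorem A

Define $\beta:|\hat{\mathcal S}|\to\Omega|\mathcal S|$ by taking truncated graphs along the segment from $1$ to $u^{-1}$:
$$\beta(u)(s)=\Gamma_{1/2}\bigl(1-s+su^{-1}\bigr).\tag{3}$$
The operators in (3) are finite-rank perturbations of $1$ and are norm continuous on $|\hat{\mathcal S}|\times I$. They are unitary at $s=0,1$. By Lemmas 1 and 2, $\beta$ is a continuous map into loops at $*$.

**Lemma 4.** *Let $A$ be a self-adjoint Fredholm family over $Y$ with cutoff $r$. Let $f:Y\times\mathbb R\to\mathbb C$ be continuous. Suppose that $|f_y(\lambda)|\ge m(y)$ whenever $|\lambda|\ge r(y)$, where $m>0$ is continuous. Then $f_y(A_y)$ is a Fredholm family.*

*Proof.* Near $y_0$, take a chart for $A$ with $r<\varepsilon$. The normal operator $f(A)$ splits along $L\oplus L^\perp$. It is continuous on $L$, and $|f(A)|\ge m$ on $L^\perp$. Choose $\delta\in(0,m(y_0))$ that is not a singular value of $f(A)|_L$ at $y_0$. Then $\delta$ is the level of a chart for $f(A)$ near $y_0$. ∎

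### The comparison

Choose a cutoff $r$ for $A$ and write $a=\chi_{r(x)}(\lambda)$. Define functions of $(x,s,\lambda)$ by
$$f^\tau=e^{\pi i\tau sa}\bigl(1-s-se^{-\pi ia}\bigr)\qquad(0\le\tau\le1),$$
$$f^\tau=(2-\tau)f^1+(\tau-1)(\cos\pi s+i\lambda\sin\pi s)\qquad(1\le\tau\le2).$$
They are jointly continuous in all variables, and
$$f^0(A)=1-s+s\,u_r(A)^{-1},\qquad f^2(A)=\alpha A.$$

Suppose that $|\lambda|\ge r$, so that $a=\pm1$ has the sign of $\lambda$. For $\tau\le1$ we have $f^\tau=e^{\pm\pi i\tau s}$. For $\tau\ge1$ we have
$$f^\tau=\cos\pi s\pm i\mu\sin\pi s,$$
with $\mu$ between $1$ and $|\lambda|$. In both cases $|f^\tau|\ge\min(1,r)$. By Lemma 4, $f^\tau(A)$ is a Fredholm family over the paracompact space $X\times I\times[0,2]$. In particular, $\alpha A$ is a Fredholm family.

At $s=0$ we have $f^\tau=1$. At $s=1$ we have $f^\tau=-e^{\pi i(\tau-1)a}$ for $\tau\le1$, and $f^\tau=-1$ for $\tau\ge1$. So the operators stay unitary at $s=0,1$. Lemma 2 now gives the following homotopies, all relative to $s=0,1$:
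$$\operatorname{ind}(\alpha A)\simeq\operatorname{ind}f^0(A)\simeq\Gamma_{1/2}(f^0(A))=\beta\circ u_r(A)\simeq\beta\circ\widehat{\operatorname{ind}}\,A.$$
This is the first homotopy in Theorem A.

### The canonical map is $\beta$

The paper [I2] does not write $c$ down. It refers to [I1, Theorems 9.8 and 15.4], that is, to the map $h$ and the finite-unitary bundle. The description below is my rendering of that construction. Its notation and orientation conventions are mine and have not been compared line by line with [I1, §15]. Remark 1 confirms independently that it gives the homotopy class meant in [I2].

Let $\mathcal{PS}$ be the space of Fredholm partial isometries $w$, with the norm topology. Make it a category by declaring $w\le w'$ when $\ker w\subset\ker w'$ and $w'=w$ on $(\ker w')^\perp$. There is a forgetful functor $\mathcal{PS}\to\mathcal S$. It sends $w$ to $(\ker w,\ker w^*)$, and an arrow to the restriction of $w$ to $\ker w'\ominus\ker w$.

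A point $p\in|\mathcal{PS}|$, given by a chain $w_0\le\dots\le w_n$ with weights $t_j$, determines the operator
$$T(p)=\sum_j t_jw_j.$$
The map $T$ is norm continuous.

The *finite-unitary bundle* $\mathbf U$ consists of the pairs $(p,v)$ such that $v$ is unitary and $v-T(p)$ has finite rank. Its fibre over the vertex $1$ is $\mathrm U^{\rm fin}$. The map $c$ is the usual map from the fibre to loops in the base. Namely, a contraction of $\mathbf U$ provides paths
$$(p_s(u),v_s(u))\quad\text{from }(1,1)\text{ to }(1,u),$$
and $c(u)(s)$ is the image of $p_s(u)$ in $|\mathcal S|$. We use only that $p$ is continuous and $v$ is norm continuous on $|\hat{\mathcal S}|\times I$.

**Proposition 5.** *For every such choice of paths, $c\simeq\beta$.*

*Proof.* The operator $T(p)$ vanishes on $\ker w_0$. It equals $\ell_jw_0$ on $\ker w_j\ominus\ker w_{j-1}$, and it equals $w_0$ on $(\ker w_n)^\perp$. For $\rho\in[1/2,1]$, the point $\Gamma_\rho(T(p))$ is therefore the image of the chain of $p$ in $\mathcal S$, with heights $\min(1,\ell_j/\rho)$.

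These points depend continuously on $(p,\rho)$, and vertices do not move. At $\rho=1$ we get the forgetful map. Writing $T_s=T(p_s(u))$, we obtain
$$c\ \simeq\ \Gamma_{1/2}(T_s)\ \simeq\ (1,v_s^{-1})\,\Gamma_{1/2}(T_s)\ =\ \Gamma_{1/2}(v_s^{-1}T_s),$$
where the second homotopy is Lemma 3.

The path $v_s^{-1}T_s$ runs from $1$ to $u^{-1}$ in the convex set of finite-rank perturbations of $1$. On this set, with the norm topology, $\Gamma_{1/2}$ is continuous. Deform the path linearly, with fixed endpoints, to $1-s+su^{-1}$. The result is $\beta$. All three homotopies stay at $*$ for $s=0,1$. ∎

The proof is unchanged if the paths end at $(-1,-u)$, in keeping with the Atiyah–Singer convention of paths from $1$ to $-1$. This completes the proof of Theorem A.

## 5. Proof of Theorem B

Call a family of operators $q$ a *stabilizer* of a Fredholm family $B$ if:

- $\operatorname{im}B+\operatorname{im}q=H$ at every point;
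- locally there are a chart for $B$ and a subbundle $M$ such that $q$ vanishes on $M^\perp$ and maps $M$ continuously into $L_2$.

Put
$$W(B,q)=\{(\xi,\eta):B\xi=q\eta\}.$$

**Lemma 6.** *Over a paracompact space, $W(B,q)$ is tame and homotopic to $\operatorname{ind}B$, for every stabilizer $q$.*

*Proof.* If $B\xi\in L_2$, then $\xi\in L_1$. So locally $W(B,q)=[K;M]$, where $K$ is the kernel of the continuous surjection $(B,-q):L_1\oplus M\to L_2$. Hence $W(B,q)$ is tame.

Any two stabilizers $q,q'$ are joined by the successive paths
$$qR_\tau^*,\qquad (1-\tau)qR^*+\tau q'(R')^*,\qquad q'(R'_{1-\tau})^*.$$
These are stabilizers over $X\times I$, with subbundles $R_\tau M$, $RM\oplus R'M'$ and $R'_{1-\tau}M'$. For the middle path, use the larger of the two chart levels. So the homotopy class of $W(B,q)$ does not depend on $q$.

Finally, let $r$ be a cutoff and put $q_B=(r-|B^*|)_+$, where $t_+=\max(t,0)$. This is a stabilizer, and $W(B,q_B)=\Gamma_r(B)$. Indeed, a singular value $\lambda\in(0,r)$ contributes the graph of $\frac{\lambda}{r-\lambda}w$ to both sides. The kernel contributes $\ker B\oplus0$, and the rest contributes $0\oplus\operatorname{im}1_{[r,\infty)}(|B^*|)$. ∎

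*Proof of Theorem B.* Let $r$ be a cutoff for $D$. Replace $\theta$ by $(r-|D|)_+\theta$ and $\phi$ by $(r-|D^*|)_+\phi$. This preserves continuity and the identity $D\theta=\phi E$. It multiplies the maps on kernels and cokernels by $r$. Now $\theta$ and $\phi$ locally take values in the subbundles $L_1^D$ and $L_2^D$ of a chart for $D$.

Let $q=q_E$. Since $\phi$ is onto on cokernels, $\phi q$ is a stabilizer of $D$. We claim that
$$W(E,q)\to W(D,\phi q),\qquad(\xi,\eta)\mapsto(\theta\xi,\eta)$$
is bijective at every point.

It is injective because $\theta$ is injective on $\ker E$. For surjectivity, suppose $D\zeta=\phi q\eta$. Injectivity on cokernels gives $q\eta=E\xi$ for some $\xi$. Then $\zeta-\theta\xi\in\ker D=\theta(\ker E)$. Adding an element of $\ker E$ to $\xi$ gives a preimage of $(\zeta,\eta)$.

Now set
$$W_\tau=\bigl\{\bigl((1-\tau)R\xi+\tau R'\theta\xi,\ \eta\bigr):(\xi,\eta)\in W(E,q)\bigr\}.$$
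Locally $W(E,q)=[K;M]$. For every $\tau\in I$, the displayed map embeds $K$ in $(RL_1^E\oplus R'L_1^D)\oplus M$, and it is continuous. So $W_\tau$ is a tame homotopy from $(R,1)W(E,q)$ to $(R',1)W(D,\phi q)$. Lemmas 3 and 6 finish the proof. ∎

Wherever $E$ and $D$ are both unitary, all the stabilizers used vanish. The homotopy then stays at $*$, so Theorem B also holds relative to such points.

Let $\mathcal F$ be the space of bounded Fredholm operators with the norm topology. Classical indices are classes in $[X,\mathcal F]$. They are compared with $\operatorname{ind}$ through the canonical map $\iota:\mathcal F\to|\mathcal S|$, which is the index map of the tautological family. Since cutoffs pull back, $\operatorname{ind}E\simeq\iota\circ E$ for every norm-continuous $E$.

**Corollary 7** ([I2, Theorems 7.1 and 7.2]). *For a Fredholm family $D$, the index $\operatorname{ind}D$ agrees with Segal's index whenever the latter is defined. For compact $X$, it agrees with the Atiyah–Singer index.*

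*Proof.* Segal's index is, by definition, the class of a norm-continuous family $E$ equipped with a chain homotopy equivalence $(\theta,\phi):E\to D$. Theorem B applies directly.

For compact $X$, the Atiyah–Singer index is $[K]-[V]\in K(X)$. Here $V\subset H$ is finite-dimensional, $q_x:V\to H$ is continuous, $q+D:V\oplus H\to H$ is onto, and $K$ is its kernel bundle.

By Kuiper's theorem [K], the unitary group of $H$ is norm contractible. Hence there is a norm-continuous family of unitaries $K_x^\perp\to H\ominus V$. Extend it to $E_x:V\oplus H\to H$ by sending $(v,\xi)\in K_x$ to $v$. Scaling this last map to zero gives a family with kernel $K$ and cokernel $V$. So, after a fixed identification $V\oplus H\cong H$, the family $E$ represents $[K]-[V]$ under the Atiyah–Jänich bijection $[X,\mathcal F]\cong K(X)$ [A].

Let $\theta$ vanish on $K^\perp$ and send $(v,\xi)\in K$ to $-\xi$. Let $\phi$ be $q$ on $V$ and zero on $H\ominus V$. Then $D\theta=\phi E$. Moreover,
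$$\ker E=0\oplus\ker D,\qquad \operatorname{coker}E=V/q^{-1}(\operatorname{im}D),$$
and $\theta,\phi$ map these isomorphically onto $\ker D$ and $\operatorname{coker}D$. Apply Theorem B. ∎

## 6. Remarks

**1. The norm-continuous case and uniqueness.** Let $\hat{\mathcal F}$ be the space of bounded self-adjoint Fredholm operators that are neither essentially positive nor essentially negative. Let $\hat\iota:\hat{\mathcal F}\to|\hat{\mathcal S}|$ be the index map of its tautological family. Theorem A gives
$$\Omega\iota\circ\alpha\simeq\beta\circ\hat\iota\simeq c\circ\hat\iota.$$
This is the comparison that [I2] imports from [I1, Theorem 16.6]. Here it is a special case.

By [I1, Theorem A], $\hat\iota$ is a homotopy equivalence. So only one homotopy class of maps $|\hat{\mathcal S}|\to\Omega|\mathcal S|$ can satisfy the comparison theorem, namely that of $\beta$. This check on our conventions is not used in the proofs.

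**2. Strictness is a real restriction.** Let $X$ be the circle obtained from $[-1,1]$ by identifying the endpoints. Let $J$ be a self-adjoint unitary whose two eigenspaces are infinite-dimensional. On $\mathbb C\oplus H$, put $A_x=x\oplus J$ for $-1<x\le1$.

The charts $(\{|x|<3/4\},3/4)$ and $(\{|x|>1/2\},1/2)$ show that $A$ is a Fredholm family. Its positive spectral projection is not strongly continuous at the identified point, so it is not strictly Fredholm in any trivialization. Its index is nontrivial, because $\det u_r(A)$ has winding number one. Theorem A applies to this family, while [I2, Theorem 8.5] does not.

There are also graph-continuous families with compact resolvent that are Fredholm but not strictly Fredholm; see [P1] together with [P2].
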